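\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wav}[1]{[\![#1]\!]}
\title{The sharp error term for the real zeros of random trigonometric polynomials with dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be the number of zeros in one period of
\[
f_n(t)=\sum_{1\le k\le n}a_k\cos(kt)+b_k\sin(kt),
\]
where $(a_k)$ and $(b_k)$ are independent copies of a stationary Gaussian sequence with an arbitrary spectral measure $\mu$. We show that the size of $\E[N_n]-2n/\sqrt3$ is governed by an energy $\En$ of $H^{1/2}$ type. This gives a necessary and sufficient condition for $\E[N_n]/n\to2/\sqrt3$, and one for each polynomial rate of convergence. Moreover, for every $\mu$,
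\[
\limsup_{n\to\infty}\Big(\E[N_n]-\frac{2n}{\sqrt3}\Big)=\frac{\sqrt3}{2}+\frac{\En(\mu)}{2\sqrt3},
\]
and the upper limit is a limit whenever it is finite. For fractional Gaussian noise the error is logarithmic, with an explicit constant.
\end{abstract}

\section{Introduction}
Counting the real zeros of a random function is a classical problem, and trigonometric polynomials are among its basic models. For independent Gaussian coefficients, Dunnage \cite{Dun} found that the mean number $\E[N_n]$ of zeros in a period satisfies
\begin{equation}\label{univ}
\lim_{n\to\infty}\frac{\E[N_n]}{n}=\frac2{\sqrt3},
\end{equation}
and Wilkins \cite{Wil} computed further terms of the expansion for cosine polynomials.

\medskip
For dependent coefficients, constant and geometric correlations were treated in \cite{Sam,RS}. Angst, Dalmao and Poly \cite{ADP} proved \eqref{univ} for stationary Gaussian coefficients whose spectral density $\psi$ is continuous on $]0,2\pi[$ and bounded below, and they asked for sharp conditions. Angst, Pautrel and Poly \cite{APP} weakened the hypothesis to $\log\psi\in L^{1+\eta}$, with any singular part allowed. They also showed that \eqref{univ} fails for regular densities which vanish on a set of positive measure. For a purely atomic spectrum, Pautrel \cite{Pau} showed that the limit need not exist. Non-Gaussian dependent coefficients are studied in \cite{ANP}. Pirhadi \cite{Pir} conjectured that $2/\sqrt3$ is the least possible asymptotic value; see also the discussion in \cite{APP}.

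\medskip
We study the error
\[
D_n:=\E[N_n]-\frac{2n}{\sqrt3}
\]
in the model of \cite{ADP}, with no hypothesis on the spectral measure $\mu$. Let $\psi_n$ be the twice iterated Fej\'er mean of $\mu$, and let $\En$ be the energy defined in \eqref{energy} below. Theorem \ref{T1} states that, up to absolute constants,
\[
\limsup_{n\to\infty}\frac{D_n}{n^\theta}\asymp\limsup_{n\to\infty}\frac{|D_n|}{n^\theta}\asymp\limsup_{n\to\infty}\frac{\En(\psi_n)}{n^\theta},\qquad 0<\theta\le1 .
\]
In particular, \eqref{univ} holds if and only if $\En(\psi_n)=o(n)$. Theorem \ref{T2} treats the endpoint $\theta=0$ with the exact constant. It is an analogue for real zeros of the strong Szeg\H o theorem for Toeplitz determinants \cite[Ch.~6]{Sim}. Theorem \ref{T3} shows that $\sum D_n/n^2$ converges exactly when $\log\psi\in L^1$. It follows from Theorem \ref{T1} that whenever $\E[N_n]/n$ converges, its limit is at least $2/\sqrt3$. Our lower bounds are averages over the degree, and we make no claim about $\liminf\E[N_n]/n$.

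As in \cite{ADP}, we start from the Kac--Rice formula and write the covariances as convolutions. The main difficulty is the lower bound: the Kac--Rice density can lie on either side of its universal value, so cancellations in the total count must be ruled out. We do this by treating the degree as a second variable. We bound the density from below by derivatives in the two variables, plus terms whose average has a sign.

\medskip
Section 2 describes the model and the energy. Section 3 contains the covariance identities and the upper bound. The averaged lower bound is proved in Section 4, and the theorems in Section 5.

\section{The model and the energy}
Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be independent centered Gaussian sequences with
\[
\E[a_ka_\ell]=\E[b_kb_\ell]=\rho(k-\ell),\qquad \rho(k)=\int e^{-ikt}\mu(dt),
\]
where $\mu$ is any symmetric probability measure on $\R/2\pi\mathbb Z$. We denote by $N_n$ the number of zeros of $f_n$ on this circle. We write $\av g=\frac1{2\pi}\int_0^{2\pi}g(t)\,dt$, and $\psi$ is the density of the absolutely continuous part of $\mu$ with respect to $dt/2\pi$. For real $m\ge1$ set
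\[
\psi_m(t):=\sum_{|k|\le m}\Big(1-\frac{|k|}m\Big)^2\rho(k)e^{ikt}.
\]
This function is positive by Lemma \ref{L1} below. The energy of an almost everywhere positive periodic function $g$ is
\begin{equation}\label{energy}
\En(g):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{(g(s)-g(t))^2}{g(s)g(t)}\,\frac{ds\,dt}{|e^{is}-e^{it}|^2}
=\frac1{2\pi}\int_\R F_g(v)\frac{dv}{v^2},
\end{equation}
where $F_g(v):=\av{(g(\cdot-v)-g)^2/(g(\cdot-v)\,g)}$. If $g$ is smooth and positive, then $\En(g)=-\av{\Lambda g/g}$, where $\Lambda$ is the Fourier multiplier $|k|$. We put $\En(\mu):=\En(\psi)$ if $\mu$ is absolutely continuous and $\psi>0$ almost everywhere, and $\En(\mu):=+\infty$ otherwise. We also set
\[
e(m):=\frac{\En(\psi_m)}m,\qquad S(m):=-\av{\log\psi_m}\ge0 .
\]

For example, $\rho(k)=a^{|k|}$ with $|a|<1$ gives $\En(\mu)=2a^2/(1-a^2)$. If $\mu$ has a density which is bounded above and below, then $\En(\psi_n)$ is comparable to $\sum_{k\le n}k(1-k/n)^4\rho(k)^2$. Lacunary series then show that every growth $n^\theta$ with $0<\theta<1$ occurs under the hypotheses of \cite{ADP}.

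Convolutions are taken on $\R$, and $\mu$ is then identified with $2\pi$ times its periodic extension. We let $\kappa_m(v)=m/(\pi(1+m^2v^2))$ be the Poisson kernel. The symbols $\lesssim$, $\asymp$ and $O$ hide absolute constants, except in Section 5, where they may depend on $\mu$ unless stated otherwise.

\section{Normalization and kernel estimates}
Let $A$, $P$ and $B$ be the trigonometric polynomials obtained by multiplying $\rho(k)$, for $\nu=|k|/m\le1$, respectively by
\[
1-\nu,\qquad \tfrac12(1-\nu)^2,\qquad \tfrac16(1-\nu)^2(2+\nu).
\]
Thus $2P=\psi_m$. For functions of $(t,m)$ we use the rescaled derivatives $g'=m^{-1}\partial_tg$ and $\partial g=m\,\partial_mg$. Comparing multipliers gives
\begin{equation}\label{ode}
A''=6B-A-2P,\quad \partial B=A-3B,\quad \partial P=A-2P,\quad \Lambda P=m(3B-2P).
\end{equation}
Our variables are
\[
x=\frac AB,\quad c=\frac{A'}{2B},\quad r=\frac PB,\quad \lambda=\frac{B'}B,\quad \delta=r-\frac32,\quad w=\frac12-\delta .
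\]
For independent coefficients, $(x,c,r,\lambda)$ is the \emph{flat point} $(3,0,\frac32,0)$. We measure the distance to it by $V:=(x-3)^2+c^2+\delta^2+\lambda^2$.

\begin{lem}\label{L1}
We have $B\asymp\psi_m\asymp\kappa_m*\mu$, and
\begin{equation}\label{gram}
0\le x\le4,\quad c^2\le x-\frac{x^2}4,\quad|\lambda|\le1,\quad |w|\le\sqrt{\frac x8},\quad \Big|w-\frac{c\lambda}2\Big|\le\sqrt{\frac{x-c^2}8}.
\end{equation}
In particular $1.29<r<2.71$. Moreover
\begin{gather}
\av{3-x}=2\av\delta+2\av{c\lambda},\qquad e(m)=2\av{\delta/r}\le\tfrac43\av\delta,\label{means}\\
\partial\log B=x-3,\qquad\partial r=-(x-3)(r-1)-2\delta,\qquad\partial\lambda=2c-(1+x)\lambda.\label{flow}
\end{gather}
\end{lem}

\begin{proof}
Let $j(\xi)=\sin(\xi/2)/(\xi/2)$. In $L^2(\R,\mu)$ put $U(t)=\sqrt{m/2\pi}\;j(m(t-\cdot))$ and $H=U''+U/4$. Poisson summation and \eqref{ode} give
\[
A=\|U\|^2,\quad B=\|U'\|^2+\tfrac14\|U\|^2,\quad cB=(U,U'),\quad wB=(U,H),\quad\lambda B=2(U',H).
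\]
Since $\dot j^2+j^2/4\asymp(1+\xi^2)^{-1}$, we have $B\asymp\kappa_m*\mu$.

We claim that $\|H\|^2\le B/8$. As $\ddot j+j/4=-2\dot j/\xi$, it suffices to show that $\dot j^2/b^2\le(\dot j^2+j^2/4)/8$ at $\xi=2b$. This is clear if $b^2\ge8$. Otherwise put $a=\sqrt{8-b^2}$. The inequality then reads $a\,(1/b-\cot b)/b\le1$, and
\[
\frac{1/b-\cot b}{b}=\sum_{k\ge1}\frac2{k^2\pi^2-b^2}\le\frac2{1.869+a^2}+0.15 .
\]
The polynomial $(1-0.15a)(1.869+a^2)-2a$ is decreasing, and positive at $a=\sqrt8$. This proves the claim.

Now \eqref{gram} follows from the Cauchy--Schwarz inequality. For its last part, use $(w-c\lambda/2)B=(U-cU',H)$ and $\|U-cU'\|^2\le(x-c^2)B$. The bounds on $r$ give $\psi_m\asymp B$. Finally, \eqref{ode} yields \eqref{flow}, the identity $-\Lambda\psi_m/\psi_m=2m\delta/r$, and $c'=\frac12(3-x)-\delta-c\lambda$. Averaging in $t$ gives \eqref{means}, since $\delta/r\le2\delta/3$.
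\end{proof}

For an integer $m=n$, summing the covariances as in \cite{ADP} gives
\[
\E[f_n^2]=nA,\qquad\E[f_n\,\partial_tf_n]=\tfrac12n^2A',\qquad\E[(\partial_tf_n)^2]=n^3B+\tfrac16n(3n+1)A.
\]
If $A>0$ everywhere, the Kac--Rice formula \cite[Theorem 3.2]{AW} therefore reads
\begin{equation}\label{KR}
\E[N_n]=\frac2{\sqrt3}\Big\langle\sqrt{n^2R^2+\tfrac12(3n+1)}\Big\rangle,\qquad R:=\frac{\sqrt{3(x-c^2)}}x\ge\frac{\sqrt3}2 .
\end{equation}

\begin{rem}\label{R1}
The zeros of $f_n$ are almost surely simple. Indeed, $\partial_tf_n$ has positive variance at the finitely many zeros of $A$, and Bulinskaya's lemma applies elsewhere. As $N_n\le2n$, the mean $\E[N_n]$ is continuous when $\mu$ is replaced by $(1-\eta)\mu+\eta\,dt/2\pi$ and $\eta\to0$. In proving inequalities for $D_n$ at a fixed degree we may thus assume that $A>0$.
\end{rem}

When $A>0$ we also use
\[
z=\sqrt{x/3},\qquad\sigma=c/\sqrt x,\qquad u=\sigma^2,\qquad T=\sqrt{1-u}.
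\]
Then $R=T/z$ and $T\ge\sqrt3z/2$, and \eqref{ode} gives
\begin{equation}\label{deriv}
\sigma'=\frac{T^2-x/2+w-c\lambda/2}{\sqrt x},\qquad z'=\frac\sigma{\sqrt3}-\frac{z\lambda}2 .
\end{equation}

\begin{lem}\label{L2}
Let $g$ be a smooth function of $(x,c,r,\lambda)$ near the compact set \eqref{gram}, vanishing at the flat point. At scale $m$ we have $|\av g|\le C_g\,e(N)$ for every $N\in[2m,4m]$. In particular $\av V\lesssim e(N)$ and $e(m)\lesssim e(N)$.
\end{lem}

\begin{proof}
Divide the multipliers of $A,P,B,A',B'$ by that of $\psi_N$ and integrate by parts twice. Each of these five functions is then of the form $k*\psi_N$, with $|k|\lesssim\kappa_m$. Put $\eta(t,v)=\psi_N(t-v)/\psi_N(t)$ and
\[
\Xi=\frac{k*\psi_N}{\psi_N}-\int k=\int k(v)(\eta-1)\,dv .
\]
By Jensen's inequality, $\av{\eta(\cdot,\pm v)-1}\ge0$, and these two numbers add up to $F_{\psi_N}(v)$. Since $\kappa_m(v)\le1/(mv^2)$, we get $|\av\Xi|\lesssim\int\kappa_mF_{\psi_N}\lesssim e(N)$. Next, $\int\kappa_m\eta\,dv\lesssim1$, because $\psi_N\asymp\kappa_m*\mu$ and $\kappa_m*\kappa_m\le2\kappa_m$. Hence $\Xi$ is bounded, and the Cauchy--Schwarz inequality gives
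\[
\av{\Xi^2}\lesssim\Big\langle\int\kappa_m\frac{(\eta-1)^2}\eta\,dv\Big\rangle\lesssim e(N).
\]
As $B/\psi_N\asymp1$, the function $g$ is a linear form in the five quantities $\Xi$, up to a quadratic error. The result follows.
\end{proof}

\begin{lem}\label{L3}
If $A>0$, then $\av R=1+e(m)/4+O(\av V)$. For every $\mu$ and $n$,
\begin{equation}\label{upper}
\Big|D_n-\frac{\En(\psi_n)}{2\sqrt3}\Big|\lesssim1+n\av V,\qquad |D_n|\lesssim1+n\,e(N)\quad(2n\le N\le4n).
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta=\arcsin\sigma$. By \eqref{deriv} and \eqref{gram}, $|R-\sqrt3\,\vartheta'|\le3$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,4]$. Since $x'=2c-x\lambda$ is bounded and $V\ge1$ when $x\le2$, integration by parts gives $\av{\chi(x)R}=O(\av V)$. Taylor's formula gives $(1-\chi(x))R=1+(3-x)/6+O(V)$. By \eqref{means}, $\av{3-x}=\frac32e(m)+O(\av V)$. This proves the first assertion. The others follow from \eqref{KR}, Remark \ref{R1} and Lemma \ref{L2}.
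\end{proof}

The next lemma controls the oscillations of $A$ with a constant good enough for Section 4. Put
\[
\alpha=\frac A{\psi_m}=\frac x{2r},\qquad\Phi(\alpha)=\frac{(\alpha-1)^2}{2-\alpha}=\frac1{2-\alpha}-\alpha .
\]
The function $\Phi$ is convex for $\alpha<2$. By \eqref{ode}, $\partial S=2\av{1-\alpha}$.

\begin{lem}\label{L4}
We have $\alpha<5/3$ and $\av{\Phi(\alpha)}\le\frac89J(m)$, where
\[
J(m):=S(12m)-S(m)+\tfrac34\,\partial S(m).
\]
\end{lem}

\begin{proof}
We have $\frac52\psi_m-\frac32A=k*\psi_{12m}$, where $k$ has multiplier
\[
h(\nu)=\frac{(1-\nu)(1-5\nu/2)}{(1-\nu/12)^2},\qquad0\le\nu\le1 .
\]
We show that $k\ge0$. Two integrations by parts give
\[
\xi^2\int_0^1h(\nu)\cos(\xi\nu)\,d\nu=\int_0^1\ddot h(\nu)(1-\cos\xi\nu)\,d\nu-\frac{216}{121}(1-\cos\xi).
\]
The Taylor coefficients of $h$ of order $i\ge2$ are $12^{-i}(319i-359)>0$, so $\ddot h\ge\frac{31}8+2\nu$. Moreover
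\[
\int_0^1(1-\cos\xi\nu)\,d\nu\ge\frac{1-\cos\xi}3,\qquad\int_0^1\nu(1-\cos\xi\nu)\,d\nu\ge\frac{1-\cos\xi}4 .
\]
The first inequality holds because $\xi-3\sin\xi/(2+\cos\xi)$ is increasing. In the second, the difference of the two sides is $\xi^2\dot j(\xi)^2/2$. Since $\frac{31}{24}+\frac12>\frac{216}{121}$, the kernel $k$ is a probability density.

Put $v=\frac32(\alpha-1)$. Then $1-v=k*\psi_{12m}/\psi_m>0$, and Jensen's inequality gives $\av{-\log(1-v)}\le S(12m)-S(m)$. Also $\av{-v}=\frac34\partial S$. We conclude with
\[
-\log(1-v)-v\ge\frac{v^2}{2(1-2v/3)}=\frac98\Phi(\alpha),
\]
which holds because the difference vanishes at $0$ and its derivative has the sign of $v$.
\end{proof}

\section{A lower bound averaged over the degree}
Set $Z=(1+x)\lambda^2$ and $Y=\delta^2/(r-1)$. The proof of the next lemma is elementary. The numerical constants in it are rounded in the safe direction.

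\begin{lem}\label{L5}
If $A>0$, then
\[
\av R-1\ge\Big\langle\frac\delta3-\frac{(x-3)\delta}{12}+\frac{c\lambda}{12}-\frac Z8-\frac{2Y}3-\frac{\Phi(\alpha)}{72}\Big\rangle .
\]
\end{lem}

\begin{proof}
Put $y=1-z$ and $k_0=\sqrt{3/8}$. Define a Lipschitz function $\Gamma$ by
\[
\Gamma(z,\sigma)=\sigma\Big(\frac{3-z}6+\gamma y^3\Big)+\frac{\sigma^3y}6\quad\text{if }z\ge\tfrac25,\qquad
\Gamma(z,\sigma)=\Gamma(\tfrac25,\sigma)+\frac\sigma2\Big(\frac25-z\Big)\quad\text{if }z\le\tfrac25,
\]
where $\gamma=\frac12$ for $z\le1$ and $\gamma=\frac34$ for $z>1$. The function $\Psi=\sqrt3\,\Gamma(z,\sigma)$ is periodic in $t$, so $\av{\Psi'}=0$. By \eqref{deriv},
\[
\Psi'=\frac{\Gamma_\sigma}z\Big(T^2-\frac32z^2+w-\frac{c\lambda}2\Big)+\Big(\sigma-\frac{c\lambda}{2\sigma}\Big)\Gamma_z,
\]
where $c/\sigma$ stands for $\sqrt3z$. It suffices to prove that, pointwise,
\[
W:=R-1-\Psi'-\frac\delta3+\frac{(x-3)\delta}{12}-\frac{c\lambda}{12}+\frac Z8+\frac{2Y}3+\frac{\Phi(\alpha)}{72}\ge0 .
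\]

For $z\ge\frac25$, use $T=1-\frac u2-\frac12(1-T)^2$ and expand:
\[
zW=p_0+p_1u+\frac{3-2z}6u^2-\frac{(1-T)^2}2+p_2\delta+\frac{\sqrt3}2z\sigma\beta\lambda+z\Big(\frac Z8+\frac{2Y}3+\frac{\Phi(\alpha)}{72}\Big),
\]
with
\begin{align*}
p_0&=y^3\big(\tfrac14-\tfrac32\gamma(1-z^2)\big),& p_1&=y^2\big(\gamma(1+2z)-\tfrac34(1+z)\big),\\
p_2&=\tfrac14y^2(2+z)+\gamma y^3+\tfrac12uy,& \beta&=\tfrac12y+\gamma y^2(1-4z)+\tfrac16u(3-4z).
\end{align*}
We minimize over $\lambda$ and use $1-T\le2u/(2+\sqrt3z)$. This gives
\begin{equation}\label{red}
zW\ge p_0+p_1u+qu^2-\frac{3z}{2(1+3z^2)}u\beta^2+p_2\delta+\frac{2zY}3+\frac{z\Phi(\alpha)}{72},
\end{equation}
where $q=\frac16(3-2z)-2(2+\sqrt3z)^{-2}$. The function $q$ is concave. At $z=\frac25,\sqrt{2/3},1,\frac2{\sqrt3}$ it exceeds $0.0908$, $0.0562$, $0.023$, $-0.01$ respectively. The factor in front of $u\beta^2$ is at most $0.434$, and at most $\frac38$ if $z\ge1$. Since $\alpha=z^2-z^2\delta/r$, convexity gives
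\begin{equation}\label{tan}
\Phi(\alpha)\ge\Phi(z^2)-\dot\Phi(z^2)\frac{z^2\delta}r,\qquad\frac{z\Phi(z^2)}{72}=y^2\,\frac{z(1+z)^2}{72(2-z^2)} .
\end{equation}

\medskip\noindent\emph{Case 1: $z=1+\tau$ with $0\le\tau\le2/\sqrt3-1<0.155$.}
Here $4u+6\tau\le1$, $p_1\ge\frac34\tau^2$, $q\ge0.023-0.214\tau$ and $|\beta|\le0.93\tau+0.27u$. Using $0.023u\ge0.023u(4u+6\tau)$, we obtain
\[
p_1u+qu^2-\tfrac38u\beta^2\ge u\,(0.425\tau^2-0.265\tau u+0.064u^2)\ge0 .
\]
Next, \eqref{tan} gives
\[
p_0+\frac{z\Phi(z^2)}{72}\ge\tau^2\Big(\frac{1+4\tau+10\tau^2}{18}-\frac\tau4-\frac{9\tau^2}4-\frac{9\tau^3}8\Big)\ge\tau^2(0.055-0.32\tau).
\]
It remains to compare this margin with the terms in $\delta$, where $p_2=\frac14\tau^2(3-2\tau)-\frac12u\tau$.

If $\delta\le0$, then $\Phi(\alpha)\ge\Phi(z^2)$ and $Y\ge2\delta^2$. So these terms are at least $-\frac34\tau^2|\delta|+\frac43\delta^2\ge-0.003\tau^2$, which the margin covers.

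If $\delta\ge0$, then $\frac23Y\ge0.39\delta^2$. The function $z^3\dot\Phi(z^2)/108$ is convex in $\tau$, so it lies below its chord, hence below $0.116\tau$. Also $p_2\ge1.42\tau^2-\tau/8$. So these terms are at least $-\tau^2(0.241-1.42\tau)^2/1.56$. The margin covers this at $\tau=0$ and at $\tau=0.155$, hence in between by convexity.

\medskip
In Cases 2 and 3 we have $\gamma=\frac12$, and therefore
\begin{gather*}
p_0=\tfrac14y^3(x-2),\qquad p_1=-\tfrac14y^3,\qquad p_2=\tfrac14y^2(3+y)+\tfrac12uy,\\
\beta=\tfrac12y(1-3y+4y^2)+\tfrac16u(4y-1).
\end{gather*}

\noindent\emph{Case 2: $\sqrt{2/3}\le z\le1$.}
Here $y\le0.184$, $u\le\frac12$, $p_0\ge0$, $q\ge0.023+0.18y$ and $\beta^2\le y^2/4+u^2/36$. Thus
\[
p_1u+qu^2-0.434u\beta^2\ge0.18yu^2-0.155uy^2 .
\]
Also $z\Phi(z^2)/72\ge0.028y^2$. If $\delta\ge0$, the terms in $\delta$ are nonnegative. If $\delta<0$, we use \eqref{tan} with $|\dot\Phi(z^2)|\le4y$, together with $p_2\le y(0.147+u/2)$ and $Y\ge2\delta^2$. The terms in $\delta$ are then at least
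\[
-y(0.191+u/2)|\delta|+1.088\delta^2\ge-y^2(0.0084+0.073u).
\]
Altogether $zW\ge0.18yu^2-0.228uy^2+0.019y^2\ge y^2(0.019-0.073y)\ge0$.

\medskip\noindent\emph{Case 3: $\frac25\le z\le\sqrt{2/3}$.}
By \eqref{gram}, $\delta\ge\delta_0:=\frac12-k_0z\ge0$. Hence $p_2\delta\ge p_2\delta_0$ and $z\Phi(\alpha)/72\ge z\Phi(z^2)/72\ge0.005y^2$. Since $2-x=4\delta_0(1+2k_0z)$,
\[
p_0+\tfrac14y^2(3+y)\delta_0=\delta_0y^2z\big(\tfrac34-2k_0y\big)\ge0 .
\]
We have $|\beta|\le y(0.32+0.39u)$, so $0.434\beta^2\le y^2(0.045+0.175u)$. The remaining terms of \eqref{red} that contain $u$ are therefore at least
\[
uy\big(\tfrac12\delta_0-\tfrac14y^2-0.045y\big)+u^2(q-0.175y^2)\ge-0.017uy+0.027u^2\ge-0.003y^2 .
\]
Here both brackets are concave in $y$, so it is enough to evaluate them at the endpoints. Thus $W\ge0$.

\medskip\noindent\emph{Case 4: $z\le\frac25$.}
Now $\Gamma_z=-\sigma/2$ and $\Gamma_\sigma=p-z/2$, with $p=\frac{781}{750}-\frac3{10}T^2$. Again $\delta>0$. With $a=1-k_0$ we have $Y\ge2a\delta-a^2(\frac12+\delta)\ge\frac58\delta-0.076$. It follows that
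\[
-\frac\delta3+\frac{(x-3)\delta}{12}-\frac{c\lambda}{12}+\frac{2Y}3\ge\frac16\Big(w-\frac{c\lambda}2\Big)-0.134 .
\]
The term of $-\Psi'$ containing $\Gamma_z$ equals $u/2-c\lambda/4$. Moreover $-c\lambda/4+Z/8\ge-ux/(8(1+x))\ge-0.041u$. By \eqref{gram}, $w-c\lambda/2\le k_0zT$. Writing $M=T(1-pT)$, we get
\begin{align*}
W&\ge\frac Mz+\frac{T^2}2+\frac32z\Gamma_\sigma-k_0T\Big(\Gamma_\sigma-\frac z6\Big)+0.459u-1.134\\
&\ge\frac Mz+1.2z-k_0pT+0.04T^2-0.675,
\end{align*}
where we used $\frac32p-0.3+0.4T\ge1.2$. The last expression decreases in $z$ as long as $1.2z^2\le M$.

If $T\le\sqrt3/5$, then $M\ge1.6T^2$. We may therefore replace $z$ by its upper bound $2T/\sqrt3$, which gives $W\ge0.19-0.16T>0$.

If $T\ge\sqrt3/5$, then $M\ge0.192$. Indeed, $M\ge T-0.9T^2-0.02$ handles $T\le\frac34$, and $M\ge0.258T$ handles $T\ge\frac34$. We may therefore replace $z$ by $\frac25$. With $v=1-T\le0.66$ this gives
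\[
W\ge0.036-0.29v+(2.48-3.19v+0.75v^2)v^2\ge0.036-0.29v+0.7v^2>0 .\qedhere
\]
\end{proof}

We now average over the scale $m$. This turns the right-hand side of Lemma \ref{L5} into a positive quantity.

\begin{prop}\label{P}
There are absolute constants $\varepsilon\in\,]0,1[$ and $C$ with the following property. Let $s\in[0,1]$, and let $\omega:[1,\infty[\,\to\,]0,\infty[$ be locally Lipschitz, with $|\partial\log\omega-s|\le\varepsilon$ almost everywhere and $\int_1^\infty\omega(m)(e(m)+1/m)\,dm/m<\infty$. Then
\[
\int_1^\infty\omega(m)e(m)\frac{dm}m\le C\sum_{n\ge1}\omega(n)\frac{D_n+C}{n^2}.
\]
\end{prop}

\begin{proof}
Write $\wav g=\int_1^\infty\omega(m)\av g\,dm/m$. We use $\approx$ and $\preceq$ for equality and inequality up to $O(\varepsilon\wav e+\wav{1/m})$. Note that $\omega(1)\lesssim\wav{1/m}$. All the integrals and series below converge absolutely, by Lemmas \ref{L2} and \ref{L3}. Put
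\[
Q(m)=\Big\langle\frac\delta3-\frac{(x-3)\delta}{12}+\frac{c\lambda}{12}-\frac Z8-\frac{2Y}3\Big\rangle-\frac{J(m)}{81}.
\]
By \eqref{KR}, Lemmas \ref{L4} and \ref{L5} and Remark \ref{R1}, we have $D_n/n\ge\frac2{\sqrt3}Q(n)$.

On $[n,n+1]$, the functions $mA$ and $m^2A'$ are affine in $m$. On the same interval $\log B$, $r$, $\lambda$ and $S(12m)-S(m)$ vary by $O(1/n)$, by \eqref{flow}. The bounded quantity $Q$ depends on $(x,c)$ only affinely, so it differs from its linear interpolation by $O(1/n)$. Hence $\sum_n\omega(n)Q(n)/n\approx\wav Q$. It is enough to prove that
\begin{equation}\label{goal}
\wav e/400\preceq\wav Q,
\end{equation}
since the proposition then follows by choosing $\varepsilon$ small.

Let $g$ be a smooth function of $(r,\lambda)$ which vanishes at the flat point. Integration by parts and Lemma \ref{L2} give $\wav{\partial g}\approx-s\wav g$. Let $\varphi=\delta-\frac12\log(1+2\delta)$, so that $0\le\varphi\le Y$. By \eqref{flow},
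\begin{equation}\label{null}
\partial(\lambda^2)=4c\lambda-2Z,\quad\partial\varphi=-(x-3)\delta-2Y,\quad\partial\log(1+2\delta)=3-x-4\delta+4Y .
\end{equation}
Set $X=Z/2+2Y$. Together with \eqref{means}, these identities yield
\begin{gather*}
\wav{c\lambda}\approx\wav{Z/2-s\lambda^2/4}\ge0,\qquad\wav{(x-3)\delta}\approx\wav{s\varphi-2Y},\\
(1-s)\wav\delta\approx\wav{X-s(\lambda^2/4+\varphi)}\ge(1-s/2)\wav X .
\end{gather*}
As $\wav\delta\ge0$ and $1-s\le(1-s/2)^2$, we deduce that
\begin{equation}\label{X}
\wav X\preceq(1-s/2)\wav\delta .
\end{equation}

Next, $S=-\av{\log3B}-\av{\log(2r/3)}$, and $\log(2r/3)\le2\delta/3$. So
\[
\wav{\partial S}\preceq\wav{2\delta+2c\lambda+\tfrac23s\delta},
\]
and the right-hand side is nonnegative up to the permitted error. Write $S(12m)-S(m)=\int_1^{12}(\partial S)(\tau m)\,d\tau/\tau$. Since $\omega(m/\tau)=\tau^{-s}\omega(m)(1+O(\varepsilon))$ and $|\partial S(m)|\lesssim e(2m)$, a change of variables gives $\wav J\approx K\wav{\partial S}$, where
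\[
0<K=\frac34+\int_1^{12}\tau^{-s}\frac{d\tau}\tau\le\frac34+\log12<\frac{81}{25}.
\]
Collecting these relations,
\[
\frac{19-2s}{75}\wav\delta+\frac{\wav{c\lambda}}{300}-\frac{\wav X}4-\frac s{12}\wav\varphi\preceq\wav Q .
\]
By $\varphi\le X/2$ and \eqref{X}, we have $\frac14\wav X+\frac s{12}\wav\varphi\preceq(\frac14-\frac s{12})\wav\delta$. Therefore $\wav\delta/300\preceq\wav Q$. Since $\av\delta\ge\frac34e$, this proves \eqref{goal}.
\end{proof}

\section{Asymptotics of the expected number of real zeros}
We begin with the leading term and the polynomial rates.

\begin{thm}\label{T1}
There is an absolute constant $C$ such that, for every spectral measure and every $\theta\in\,]0,1]$,
\[
\frac1C\limsup_{n\to\infty}\frac{\En(\psi_n)}{n^\theta}\le\limsup_{n\to\infty}\frac{D_n}{n^\theta}\le\limsup_{n\to\infty}\frac{|D_n|}{n^\theta}\le C\limsup_{n\to\infty}\frac{\En(\psi_n)}{n^\theta}.
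\]
In particular $\limsup\E[N_n]/n\ge2/\sqrt3$ always holds, and
\[
\lim_{n\to\infty}\frac{\E[N_n]}n=\frac2{\sqrt3}\quad\Longleftrightarrow\quad\En(\psi_n)=o(n).
\]
This condition is satisfied whenever $\psi>0$ almost everywhere.
\end{thm}

\begin{proof}
The upper bound is \eqref{upper}. For the lower bound we also allow $\theta=0$, for later use. We may assume that $D_n/n^\theta$ is bounded above. Apply Proposition \ref{P} to $\omega(m)=m^s\min(m/n,n/m)^\varepsilon$, and use $e(n)\lesssim e(m)$ for $2n\le m\le4n$. We obtain, with absolute constants,
\begin{equation}\label{boot}
n^se(n)\lesssim\sum_{\ell\ge1}\min\Big(\frac\ell n,\frac n\ell\Big)^\varepsilon\,\frac{D_\ell+C}{\ell^{2-s}},
\end{equation}
provided the integrability condition of the proposition holds.

Suppose that $e(m)=O(m^{-s_0})$ for some $s_0\in[0,1-\theta]$. This is true for $s_0=0$, since $e$ is bounded. Then \eqref{boot} applies with $s=\min(s_0+\varepsilon/2,1-\theta)$, and its right-hand side is bounded above. So $e(n)=O(n^{-s})$ for integers $n$, and then for real scales by Lemma \ref{L2}. After finitely many steps we reach $s=1-\theta$. Thus $\En(\psi_n)=O(n^\theta)$, and \eqref{boot} holds with $s=1-\theta$. The weights $\min(\ell/n,n/\ell)^\varepsilon/\ell$ have total mass comparable to $1$, and each of them tends to $0$ as $n\to\infty$. For $\theta>0$, the lower bound follows.

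Finally, the kernels of $2P$ and $3B$ have integral one and are $O(\kappa_m)$, so both functions tend to $\psi$ almost everywhere. If $\psi>0$ almost everywhere, then $\delta\to0$ almost everywhere, and $e(m)\to0$ by \eqref{means}.
\end{proof}

For the constant term we need the Lebedev--Milin inequality \cite{OPS,Wid}: if $\phi$ is real and $\|\phi\|^2:=\sum_{k\in\mathbb Z}|k||\hat\phi(k)|^2<\infty$, then
\begin{equation}\label{LM}
\log\av{e^\phi}\le\av\phi+\tfrac12\|\phi\|^2 .
\end{equation}
The seminorm is M\"obius invariant, so the mean in \eqref{LM} may be replaced by any Poisson average. Douglas' formula for $\|\phi\|^2$ and the inequality $\log^2(a/b)\le(a-b)^2/(ab)$ give $\|\log g\|^2\le\En(g)$.

\begin{thm}\label{T2}
For every spectral measure $\mu$,
\[
\limsup_{n\to\infty}\Big(\E[N_n]-\frac{2n}{\sqrt3}\Big)=\frac{\sqrt3}2+\frac{\En(\mu)}{2\sqrt3}.
\]
If $\En(\mu)<\infty$, then
\[
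\E[N_n]=\frac{2n}{\sqrt3}+\frac{\sqrt3}2+\frac{\En(\mu)}{2\sqrt3}+o(1).
\]
In particular, independent coefficients are the only ones for which the upper limit takes its least value $\sqrt3/2$.
\end{thm}

\begin{proof}
Suppose first that $D_n$ is bounded above. By the previous proof, $\En(\psi_n)$ is bounded. Since $\av{\psi_n}=1$, Jensen's inequality and \eqref{LM} show that $\av{\log\psi_n}$ is bounded. Then \eqref{LM} shows that $\psi_n$ and $1/\psi_n$ are bounded in $L^2$. Hence $\mu$ is absolutely continuous and $\psi>0$ almost everywhere. Fatou's lemma gives $\En(\mu)\le\liminf\En(\psi_n)<\infty$.

Suppose now that $\En(\mu)<\infty$. Put $\phi=\log\psi$ and $g_n=\exp(\kappa_n*\phi)$. Split $\phi$ into a trigonometric polynomial and a function of small seminorm, and apply \eqref{LM} with Poisson averages to the second part. Together with the inequalities of Cauchy--Schwarz and Jensen, this shows that $\kappa_n*\psi^p/g_n^p\to1$ uniformly, for $p=1,2$. Therefore
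\begin{equation}\label{vmo}
\sup_t\int\kappa_n(v)\Big(\frac{\psi(t-v)}{g_n(t)}-1\Big)^2dv\longrightarrow0 .
\end{equation}
In particular $(x,c,r,\lambda)$ tends uniformly to the flat point, and $R\to1$ uniformly. By \eqref{KR} and Lemma \ref{L3},
\[
D_n=\frac{\sqrt3}2+\frac{\En(\psi_n)}{2\sqrt3}+O(n\av V)+o(1).
\]
It remains to show that $\En(\psi_n)\to\En(\psi)$ and that $n\av V\to0$.

Write $\psi_n=k*\psi$, where $k\lesssim\kappa_n$ is a probability density. By the Cauchy--Schwarz inequality,
\[
(\psi_n(s)-\psi_n(t))^2\le\sqrt{k*\psi^2(s)\;k*\psi^2(t)}\int k(v)\frac{(\psi(s-v)-\psi(t-v))^2}{\psi(s-v)\psi(t-v)}\,dv .
\]
By \eqref{vmo}, the square root is $(1+o(1))\psi_n(s)\psi_n(t)$, uniformly. So $\En(\psi_n)\le(1+o(1))\En(\psi)$, and Fatou's lemma gives the convergence.

Each of $x-3$, $c$, $\delta$, $\lambda$ has the form
\[
\frac1{B(t)}\iint k(v)\kappa_n(v_1)\big(\psi(t-v)-\psi(t-v_1)\big)\,dv\,dv_1,
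\]
now with $\int k=0$ and $|k|\lesssim\kappa_n$. Also $B\gtrsim g_n$. Fix $L\ge1$ and split the integral into the square $|v|,|v_1|\le L/n$ and its complement. On each part, apply the Cauchy--Schwarz inequality with the weight $\psi(t-v)\psi(t-v_1)$. By \eqref{vmo}, the integral of this weight against $\kappa_n(v)\kappa_n(v_1)/g_n(t)^2$ is $O(1)$ on the square and $O(1/L)+o(1)$ on the complement, uniformly in $t$. Averaging in $t$ gives
\[
n\av V\lesssim L^2\int_{|v|\le2L/n}F_\psi(v)\frac{dv}{v^2}+\Big(\frac1L+o(1)\Big)\En(\psi).
\]
Let $n\to\infty$, and then $L\to\infty$.
\end{proof}

For instance, the geometric correlation $\rho(k)=a^{|k|}$ gives $D_n\to\frac{\sqrt3}2+\frac{a^2}{\sqrt3(1-a^2)}$. The main example of \cite{ADP} has infinite energy, and we can compute its error term.

\begin{cor}
For fractional Gaussian noise with Hurst index $H\in\,]0,1[$,
\[
\E[N_n]=\frac{2n}{\sqrt3}+\Big(\frac{(2H-1)\tan(\pi(H-\frac12))}{2\sqrt3\,\pi}+o(1)\Big)\log n .
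\]
\end{cor}

\begin{proof}
Put $a=1-2H$. The density $\psi$ is a multiple of $(1-\cos t)\sum_{i\in\mathbb Z}|t+2\pi i|^{-2H-1}$ \cite[Proposition 2.1]{Ber}. So it is smooth and positive away from $0$, it is equivalent to a multiple of $|t|^a$ at $0$, and its derivative of order $i\le2$ is $O(|t|^{a-i})$. Let $|k|\lesssim\kappa_n$ and $1/n\le|t|\le\pi$. Splitting the convolution at $|v|=|t|/2$ gives
\[
\Big|k*\psi(t)-\psi(t)\int k\Big|\lesssim\psi(t)\,\frac{\log(2+n|t|)}{n|t|}.
\]
As $B\gtrsim\psi$ in this range, $n\av V=O(1)$. So $D_n=\En(\psi_n)/(2\sqrt3)+O(1)$ by \eqref{upper}. Next,
\[
-\Lambda\psi_n(t)=\int_0^\infty n^2k_1(nv)\big(\psi(t+v)+\psi(t-v)-2\psi(t)\big)\,dv,
\]
where $k_1$, the kernel with multiplier $-|\nu|(1-|\nu|)_+^2$, is bounded and satisfies $k_1(\xi)\sim1/(\pi\xi^2)$. Thus $\Lambda\psi_n/\psi_n=O(\min(n,1/|t|))$. Substitute $v=|t|\xi$. By dominated convergence, as $t\to0$ and $n|t|\to\infty$,
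\[
-|t|\frac{\Lambda\psi_n(t)}{\psi_n(t)}\longrightarrow\frac1\pi\int_0^\infty\frac{(1+\xi)^a+|1-\xi|^a-2}{\xi^2}\,d\xi=a\tan\frac{\pi a}2 .
\]
Integrating in $t$ gives $\En(\psi_n)=\big(\frac a\pi\tan\frac{\pi a}2+o(1)\big)\log n$.
\end{proof}

We end with a statement which identifies the exact role of the log-integrability of $\psi$.

\begin{thm}\label{T3}
There is an absolute constant $C$ such that, for every spectral measure and every $N\ge1$,
\[
\frac{S(N)}C-C\le\sum_{n\le N}\frac{\E[N_n]-2n/\sqrt3}{n^2}\le C\,S(N)+C .
\]
The series converges absolutely if $\log\psi\in L^1$, and it diverges to $+\infty$ otherwise.
\end{thm}

\begin{proof}
All constants here are absolute. Integrate \eqref{null} against $dm/m$ over $[1,N]$. The boundary terms are bounded, so with \eqref{means} we find $S(N)=4\int_1^N\av\delta\,dm/m+O(1)$. Since $\frac34e(m)\le\av\delta\lesssim e(2m)$ and $e$ is bounded, $1+S(N)\asymp1+\int_1^Ne(m)\,dm/m$. The upper bound now follows from \eqref{upper}, even with $|D_n|$ in place of $D_n$. The lower bound is Proposition \ref{P} with $s=0$ and $\omega(m)=\min(1,(N/m)^\varepsilon)$; the terms with $n>N$ contribute $O(1)$.

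Finally, $S(N)\le-\av{\log\psi}$ by Jensen's inequality. If $\log\psi\notin L^1$, then Fatou's lemma applied to $\psi_N-1-\log\psi_N\ge0$ gives $S(N)\to\infty$.
\end{proof}

\end{document}
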